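\documentclass[10pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sch}{\mathrm S}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\LD}{\mathbf LD}
\newcommand{\nn}{\mathbf n}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Koszul Duality and Global Dimension]{The Amplitude of Koszul Duality\\and the Global Dimension of Schur Algebras}
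\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
  We study Koszul duality for the Schur algebra $\sch_F(n,d)$ without assuming that $n\geq d$.
  Derived Koszul duality is fully faithful once its target is a Schur algebra of rank at least $d$.
  We compute the amplitude of this functor for all $n$ and $d$ in every characteristic.
  This determines the global dimension of every Schur algebra over a field, completing results of Totaro and Parker.
  For the Koszul duality functor defined by the alternating Schur algebra, we decide exactness in all cases, and we find the amplitude when the characteristic exceeds $n$ or when $d\leq n^2/3$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Koszul duality for Schur algebras}
Ringel \cite{Ringel} attached to each quasi-hereditary algebra a second one, the endomorphism algebra of a full tilting module.
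Donkin \cite{Donkin} described the tilting modules of the Schur algebra $\sch_F(n,d)$ in terms of exterior powers, and deduced that this algebra is its own Ringel dual when $n\geq d$.
In the work of Cha\l{}upnik \cite{Chalupnik}, Touz\'e \cite{Touze} and Krause \cite{Krause}, this self-duality became an auto-equivalence of the derived category of strict polynomial functors, called Koszul duality.

Geetha, Prasad and Srivastava \cite{GPS} found Koszul duality inside the commutant of the alternating group on $(F^n)^{\otimes d}$.
Outside characteristic $2$, this commutant is a graded algebra $\sch_F(n,d)\oplus\sch_F^-(n,d)$, and tensoring with its odd part is an endofunctor $D$ of the category of $\sch_F(n,d)$-modules.
They proved that the derived functor $\LD$ is an equivalence if and only if $n\geq d$ \cite[Theorem~4.9]{GPS}, and that $D$ itself is an equivalence if, in addition, the characteristic is $0$ or exceeds $d$ \cite[Theorem~4.2]{GPS}.
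Our aim is to replace these statements by numerical ones that remain meaningful for $n<d$.

We allow the source and the target to have different ranks.
Over any field $F$, put
\begin{displaymath}
  E_{m,n}=\wedge^d\Hom_F(F^n,F^m),\qquad D_{m,n}=E_{m,n}\otimes_{\sch_F(n,d)}-.
\end{displaymath}
The functor $D_{m,n}$ takes values in $\sch_F(m,d)$-modules, and $D_{n,n}$ is the functor $D$ when the characteristic is not $2$.
It follows easily from Krause's theorem that $\LD_{m,n}$ is fully faithful exactly when $m\geq d$ (Proposition~\ref{prop:faithful}).
For general $m$ and $n$, Efimov \cite{Efimov} showed that Koszul duality gives an equivalence between the derived subcategories indexed by partitions in an $n\times m$ rectangle and in its transpose.

\subsection{Amplitude and global dimension}
For $d\leq mn$, which is the condition for $E_{m,n}$ to be non-zero, define the \emph{amplitude} of Koszul duality as
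\begin{displaymath}
  A(m,n,d)=\max\{i\mid \mathbf L_iD_{m,n}\neq0\}.
\end{displaymath}
It vanishes in characteristic $0$, so suppose that $F$ has characteristic $p>0$.
For $m\geq d$, a theorem of Mazorchuk and Ovsienko \cite{MO} identifies $2A(m,n,d)$ with the global dimension of $\sch_F(n,d)$.

Totaro \cite{Totaro} proved that this global dimension is $2(d-\sigma(d))$ for $n\geq d$, where $\sigma(d)$ is the sum of the digits of $d$ in base $p$, and gave upper bounds for $n<d$.
Table~\ref{tab:known} lists the families for which, to our knowledge, the value had been found.
Parker \cite{Parker2} records the general case as an open problem.
She refers to her thesis for conjectural values, which we have not seen.

\begin{table}[h]
  \begin{tabular}{|ll|}
    \hline
    $n\geq d$ & Totaro \cite{Totaro}\\
    $n=2,3$ & Parker \cite{Parker1}\\
    $n<p$, or $n=p$ and $p\mid d$ & Parker \cite{Parker2}\\
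    $d=2p$ and $p\leq n<2p$ & Cruz and Erdmann \cite{CE}\\
    all $n$, $d$ and $p$ & Theorem~\ref{thm:main}\\
    \hline
  \end{tabular}
  \medskip
  \caption{The global dimension of $\sch_F(n,d)$\label{tab:known}}
\end{table}

Our main result (Theorem~\ref{thm:main}) is that
\begin{displaymath}
  A(m,n,d)=G_p(n,d)\ \text{ for } m\geq d-G_p(n,d),\qquad \gldim\sch_F(n,d)=2G_p(n,d),
\end{displaymath}
for all $n$, $d$ and $p$.
For odd $p$, the number $G_p(n,d)$ is the maximum of
\begin{displaymath}
  \sum_{\{i\mid n_i\neq0\}}\big((p^i-1)d_i+(n_i-1)\lfloor d_i/p\rfloor\big)
\end{displaymath}
over non-negative integers $n_i<p$ and $d_i$ such that $\sum n_ip^i\leq n$, $\sum d_ip^i=d$, and $d_i=0$ whenever $n_i=0$.
For $p=2$, the digit $n_i=2$ is also allowed, and then $\lfloor d_i/4\rfloor$ replaces the second term (Definition~\ref{def:G}).

\subsection{The alternating Schur algebra}
In Section~\ref{sec:square} we return to the functor $D=D_{n,n}$ of \cite{GPS}, with $d\leq n^2$.
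We show that $D$ is exact if and only if $p>\min(d,2n-1)$ or $(n,d,p)=(2,3,2)$.
Its amplitude is $G_p(n,d)$ if $p\leq n$ and $d\leq n^2/3$.
If $p>n$, we find the amplitude for every $d$, and it can be smaller than $G_p(n,d)$ (Theorem~\ref{thm:square}).
In the remaining range we do not determine it in general (Section~\ref{sec:concluding}).

\subsection{Tilting resolutions and tensor ideals}
Like Totaro, we work with the bar resolutions coming from the Koszul property of symmetric and exterior algebras.
The lower bound combines Parker's results with the behavior of Koszul duality under tensor products and Frobenius twists, which is due to Cha\l{}upnik and Touz\'e.
The new argument is the upper bound.
We pass to a quotient of the category of tilting modules in which every exterior power either vanishes or generates a prescribed object.
In both cases the resolution of a symmetric power gets shorter, and an induction on the digits of $n$ collects these savings.
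The role of the digits was suggested by the semisimplification of the category of tilting modules, found by Brundan, Entova-Aizenbud, Etingof and Ostrik \cite{BEEO}, although their theorem is not used in the proof.

\section{Koszul duality and tilting resolutions}
\subsection{Duality}
Let $m$, $n$ and $d$ be positive integers.
\begin{proposition}
  \label{prop:faithful}
  Over any field, the functor $\LD_{m,n}$ between unbounded derived categories is fully faithful if and only if $m\geq d$.
  It is an equivalence if and only if $m\geq d$ and $n\geq d$.
\end{proposition}
\begin{proof}
  For $m,n\geq d$, evaluation at $F^n$ and at $F^m$ identifies $\LD_{m,n}$ with the auto-equivalence of \cite[Theorem~4.9]{Krause}.
  Suppose only that $m\geq d$, and choose $N\geq\max(n,d)$.
  There is an idempotent $\xi$ with $\sch_F(n,d)=\xi\sch_F(N,d)\xi$ and $E_{m,n}=E_{m,N}\xi$.
  Thus $\LD_{m,n}$ is the fully faithful functor $\sch_F(N,d)\xi\otimes^{\mathbf L}_{\sch_F(n,d)}-$ followed by the equivalence $\LD_{m,N}$.

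  Now let $\xi$ be the idempotent of weight $(d,0,\dotsc,0)$ in either Schur algebra.
  If $m<d$, then $E_{m,n}\xi\cong\wedge^dF^m=0$, so $\LD_{m,n}$ kills a non-zero projective module.
  If $n<d$, then $\xi E_{m,n}=0$, so $\sch_F(m,d)$ is not in the essential image.
\end{proof}

\subsection{Tilting modules}
From now on $F$ has characteristic $p>0$.
Extending the field does not change the homological dimensions considered here, so we take $F$ to be algebraically closed.
Write $V=F^n$.
A composition has positive parts, $\ell(\alpha)$ is the number of parts of $\alpha$, and $\lambda'$ is the conjugate of a partition $\lambda$.
We write $\wedge^\alpha$, $\Sym^\alpha$ and $\Gamma^\alpha$ for the tensor products of exterior, symmetric and divided powers indexed by $\alpha$.
The symbols $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ denote simple, standard, costandard and indecomposable tilting objects, either for $\GL_n$ or in the category $\cP_d$ of strict polynomial functors of degree $d$.

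We use the following facts from \cite{Donkin} and \cite{Jantzen}.
Extension groups between $\sch_F(n,d)$-modules may be computed over $\GL_n$.
The category $\cT$ of rational tilting modules of $\GL_n$ is closed under tensor products and duals, and $K^b(\cT)$ is equivalent to the bounded derived category of finite dimensional $\GL_n$-modules.
The functors $\wedge^\beta$ are tilting, and $T(\lambda)$ is a summand of $\wedge^{\lambda'}$.
Evaluation at $V$ takes $T(\lambda)$ to the indecomposable tilting module with the same label if $\ell(\lambda)\leq n$, and to zero otherwise.

Transposition turns the right module $E_{m,n}$ into the left module $\wedge^d(V\otimes F^m)$, which is a sum of modules $\wedge^\beta V$ with $\ell(\beta)\leq m$.
Its indecomposable summands are therefore the $T(\lambda)$ with $\ell(\lambda)\leq n$ and $\lambda_1\leq m$, and $A(m,n,d)$ is the largest of their projective dimensions over $\sch_F(n,d)$.
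It is a full tilting module exactly when $m\geq d$; in particular \cite[Lemma~2.2]{GPS} requires $n\geq d$.
Put
\begin{displaymath}
  \tau(n,d)=A(d,n,d).
\end{displaymath}
For a quasi-hereditary algebra with a duality fixing the simple modules, the global dimension is twice the projective dimension of a full tilting module \cite{MO}.
Hence
\begin{equation}
  \label{eq:MO}
  \gldim\sch_F(n,d)=2\tau(n,d).
\end{equation}

\subsection{Resolutions}
Let $\Omega_x$ be the part of polynomial degree $x$ in the cobar construction of the exterior coalgebra.
It is the sum of the $\wedge^\beta$ over all compositions $\beta$ of $x$, with $\wedge^\beta$ in homological degree $x-\ell(\beta)$.
The differential is a signed sum of comultiplications, each of which splits one part of $\beta$ in two.
By the Koszul property, $\Omega_x$ is a resolution of $\Sym^x$ (see \cite{Totaro}).
Concatenation $\Omega_x\otimes\Omega_y\to\Omega_{x+y}$ is a chain map lifting multiplication.

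A complex of tilting objects is \emph{minimal} if no component of its differential between indecomposable summands is an isomorphism.
For a composition $\alpha$ of $d$, let $C_\alpha$ be the minimal resolution of $\Sym^\alpha$ obtained by removing contractible summands from $\Omega_{\alpha_1}\otimes\Omega_{\alpha_2}\otimes\dotsb$.
Evaluation at $V$ preserves minimality, because it keeps the surviving indecomposables non-isomorphic and takes nilpotent endomorphisms to nilpotent endomorphisms.
If $T(\lambda)$ occurs in degree $i$ of $C_\alpha$, then it is a summand of some $\wedge^\beta$ with $d-i$ factors, so
\begin{equation}
  \label{eq:width}
  \lambda_1\leq d-i.
\end{equation}
\begin{lemma}
  \label{lem:length}
  The number $\tau(n,d)$ is the largest length of a complex $C_\alpha(V)$, as $\alpha$ runs over the compositions of $d$.
  We have $A(m,n,d)\leq\tau(n,d)$, with equality if some $T(\lambda)$ with $\lambda_1\leq m$ occurs in degree $\tau(n,d)$ of some $C_\alpha(V)$.
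\end{lemma}
\begin{proof}
  A tilting module $T$ is isomorphic to its contravariant dual, so its projective and injective dimensions are the same number $r$.
  The functor $\Ext^r(-,T)$ takes injections to surjections, and every simple module embeds in some $\Sym^\alpha V$.
  So $r$ is the largest integer with $\Ext^r(\Sym^\alpha V,T)\neq0$ for some $\alpha$.
  These groups are computed by $\Hom(C_\alpha(V),T)$, and vanish beyond the length of $C_\alpha(V)$.
  Conversely, by minimality, the projection of the last term of $C_\alpha(V)$ onto an indecomposable summand gives a non-zero class.
\end{proof}

\subsection{Expansions}
Put $g(0,0)=0$ and, for integers $x\geq0$,
\begin{displaymath}
  g(c,x)=
  \begin{cases}
    (c-1)\lfloor x/p\rfloor & \text{if } 1\leq c<p,\\
    \lfloor x/4\rfloor & \text{if } c=p=2,
  \end{cases}
  \qquad f(c,x)=x-g(c,x).
\end{displaymath}
\begin{definition}[Expansion]
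  \label{def:G}
  A \emph{digit vector} is a finitely supported sequence $\nn=(n_0,n_1,\dotsc)$ of integers with $0\leq n_i\leq\max(p-1,2)$.
  Its \emph{value} is $\sum n_ip^i$.
  An \emph{expansion} of $(n,d)$ is a digit vector of value at most $n$, together with integers $d_i\geq0$ such that $\sum d_ip^i=d$ and $d_i=0$ whenever $n_i=0$.
  Define
  \begin{displaymath}
    G_p(n,d)=\max\sum_i\big((p^i-1)d_i+g(n_i,d_i)\big)=d-\min\sum_if(n_i,d_i),
  \end{displaymath}
  where the maximum and minimum are over all expansions of $(n,d)$.
\end{definition}
The function $f(c,-)$ is subadditive.
It increases by at most $1$ when $x$ increases by $1$, and by at least $1$ when $x$ increases by $p^s$ with $s\geq1$.
Consequently, if $i<k$, $n_k\neq0$ and $d_i\geq p^{k-i}$, the \emph{transfer}
\begin{equation}
  \label{eq:transfer}
  (d_i,d_k)\longmapsto(d_i-p^{k-i},\,d_k+1)
\end{equation}
does not increase $\sum f(n_i,d_i)$.
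So for a given digit vector the best $d_i$ are found greedily, starting from the highest position.

\section{The lower bound}
\subsection{Tensor products and twists}
For a non-zero $X\in\cP_d$ with finite dimensional values, let
\begin{displaymath}
  \gamma(X)=\max\{i\mid\Ext^i_{\cP_d}(\wedge^\alpha,X)\neq0\text{ for some composition }\alpha\text{ of }d\}.
\end{displaymath}
Standard objects have finite tilting coresolutions, so $\Ext^i(\Delta(\mu),X)=0$ for all $\mu$ and all $i>\gamma(X)$.

The inverse of Koszul duality is an auto-equivalence $\Theta$ of the derived category of $\cP_d$.
It takes $\Sym^\alpha$ to $\wedge^\alpha$, $\nabla(\mu)$ to $\Delta(\mu')$, and $T(\lambda)$ to the projective cover of $L(\lambda')$ \cite{Donkin,Chalupnik,Touze,Krause}.
It therefore turns minimal tilting resolutions into minimal projective resolutions.
The multiplicity of $T(\nu')$ in degree $i$ of the minimal tilting resolution of $M$, where $M$ is $\Sym^\alpha$ or $\nabla(\mu)$, is thus
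\begin{equation}
  \label{eq:mult}
  \dim\Ext^i(\Theta M,L(\nu)).
\end{equation}
Since $T(\nu')$ survives evaluation at $V$ exactly when $\nu_1\leq n$, Lemma~\ref{lem:length} gives
\begin{equation}
  \label{eq:tau-gamma}
  \tau(n,d)=\max\{\gamma(L(\nu))\mid \nu\vdash d,\ \nu_1\leq n\}.
\end{equation}
The next lemma is known from \cite{Chalupnik,Touze}; we include the short argument.
\begin{lemma}
  \label{lem:twist}
  We have $\gamma(X\otimes Y)\geq\gamma(X)+\gamma(Y)$.
  If $X$ has degree $x$, its Frobenius twist satisfies $\gamma(X^{(1)})\geq(p-1)x+\gamma(X)$.
\end{lemma}
\begin{proof}
  The cobar construction of the divided power coalgebra gives a projective resolution of $\wedge^\alpha$ whose terms are the $\Gamma^\beta$, for $\beta$ refining $\alpha$, in degree $|\alpha|-\ell(\beta)$.
  Now $\Hom(\Gamma^\beta,X)$ is the weight space $X_\beta$.
  So $\Ext^*(\wedge^\alpha,X)$ is the cohomology of a complex $\bigoplus_\beta X_\beta$, with differential induced by linear maps that add two adjacent coordinates.

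  Let $(\alpha,\tilde\alpha)$ be a concatenation, where $|\alpha|$ and $|\tilde\alpha|$ are the degrees of $X$ and $Y$.
  In the complex for $(\alpha,\tilde\alpha)$ and $X\otimes Y$, the differential preserves the degree of $X$ in the coordinates belonging to $\alpha$.
  Hence the tensor product of the complexes for $(\alpha,X)$ and $(\tilde\alpha,Y)$ is a direct summand, which proves the first inequality.
  The only non-zero weight spaces of $X^{(1)}$ are $(X^{(1)})_{p\beta}=X_\beta$, and the maps adding coordinates are fixed by Frobenius.
  So the complex for $(p\alpha,X^{(1)})$ is the complex for $(\alpha,X)$ with degrees raised by $(p-1)x$.
\end{proof}

\subsection{A single digit}
\begin{lemma}
  \label{lem:alcove}
  Let $1\leq c<p$ and $y\geq0$.
  Let $\kappa$ be a partition with at most $c$ parts and $\kappa_1\leq p-c$, and put $\mu=\kappa+(py,0,\dotsc,0)$.
  Let $\lambda$ be the weight of $\GL_c$ that is linked to $\mu$ and lies in the fundamental alcove, so that $\lambda_1-\lambda_c\leq p-c$.
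  Then the minimal tilting resolution of the $\GL_c$-module $\nabla(\mu)$ has length $(c-1)y$ and last term $T(\lambda)$.
\end{lemma}
\begin{proof}
  The case $c=1$ is trivial.
  If a dominant weight $\mu$ lies inside an alcove separated from the fundamental one by $l$ hyperplanes, then the minimal tilting resolution of $\nabla(\mu)$ has length $l$ and last term $T(\lambda)$.
  This is the contravariant dual of \cite[Proposition~2.4]{Gruber}; the length is due to Parker \cite[Theorem~4.2]{Parker2}.
  Here $\kappa$ lies in the fundamental alcove, and each of the $c-1$ positive roots involving the first coordinate contributes $y$ hyperplanes.
\end{proof}
The weight $\lambda$ is dominated by every dominant weight linked to it \cite[II.6]{Jantzen}, so it is a partition.
Recall that a partition $\nu$ is \emph{restricted} if $\nu_i-\nu_{i+1}<p$ for all $i\geq1$.
\begin{lemma}
  \label{lem:digit}
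  For $1\leq c\leq\max(p-1,2)$ and $x\geq0$, there is a partition $\nu$ of $x$ with $\nu_1\leq c$ and $\gamma(L(\nu))\geq g(c,x)$, having the following further properties.
  \begin{enumerate}
  \item If $c<p$, then $\nu$ is restricted and $\ell(\nu)\leq\big(x+(c-1)(p-c)\big)/c$.
  \item If $c=p=2$, then $\ell(\nu)\leq\lceil3x/4\rceil$, and $\nu$ is restricted unless $\gamma(L(\nu))>g(2,x)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $c<p$, take $y=\lfloor x/p\rfloor$, and let $\kappa$ be a partition of $x-py$ contained in the hook $(p-c,1^{c-1})$.
  With $\lambda$ as in Lemma~\ref{lem:alcove}, put $\nu=\lambda'$.
  Then $\gamma(L(\nu))\geq(c-1)y$ by \eqref{eq:mult}.
  The partition $\nu$ is restricted because $\nu_1<p$, and the bound on $\ell(\nu)=\lambda_1$ follows from $x\geq\lambda_1+(c-1)(\lambda_1-p+c)$.

  For $c=p=2$ and $x>0$, Parker \cite[Theorem~3.7]{Parker1} proved that $\gldim\sch_F(2,x)$ is $x$ for even $x$ and $2\lfloor x/4\rfloor$ for odd $x$.
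  Choose $\nu$ attaining the maximum in \eqref{eq:tau-gamma}, and use \eqref{eq:MO}.
  The bound on $\ell(\nu)$ comes from \eqref{eq:width}.
  If $x$ is odd then $\nu$ is restricted, and if $x$ is even then $\gamma(L(\nu))=x/2>g(2,x)$.
\end{proof}
\begin{proposition}
  \label{prop:lower}
  We have $\tau(n,d)\geq G_p(n,d)$.
\end{proposition}
\begin{proof}
  Given an expansion of $(n,d)$, choose $\nu^i$ for each pair $(n_i,d_i)$ with $n_i\neq0$ by Lemma~\ref{lem:digit}.
  Put $X=\bigotimes_iL(\nu^i)^{(i)}$.
  All entries of the weights of $X$ are at most $\sum n_ip^i\leq n$, so its composition factors $L(\nu)$ have $\nu_1\leq n$.
  By \eqref{eq:tau-gamma} and Lemma~\ref{lem:twist},
  \begin{equation}
    \label{eq:lower}
    \tau(n,d)\geq\gamma(X)\geq\sum_i\big((p^i-1)d_i+\gamma(L(\nu^i))\big).
  \end{equation}
  Finally, $\gamma(L(\nu^i))\geq g(n_i,d_i)$.
\end{proof}

\section{The upper bound}
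\label{sec:upper}
In this section all functors are evaluated at $V$.
Fix a composition $\alpha$ of $d$ for which $C_\alpha$ has length $\tau(n,d)$, and an indecomposable summand $T_0$ of the last term of $C_\alpha$.

\subsection{A quotient category}
For $M\in\cT$, let $\langle M\rangle$ be the class of direct summands of the modules $M\otimes T$ with $T\in\cT$.
Since $M$ is a summand of $M\otimes M^*\otimes M$, we have $\langle M\rangle=\langle M^*\rangle$.
\begin{definition}[Active integer]
  A positive integer $b$ is \emph{active} if $T_0\in\langle\wedge^b\rangle$, and \emph{inactive} otherwise.
\end{definition}
Every $b>n$ is inactive.
Let $\cI$ be the class of finite direct sums of modules in the classes $\langle\wedge^b\rangle$ with $b$ inactive.
By the Krull--Schmidt theorem, $T_0$ is not a summand of a module in $\cI$.
Let $\bar\cT$ be the quotient of $\cT$ by the morphisms that factor through $\cI$.
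It is a Krull--Schmidt category with tensor products and duals, in which $\wedge^b=0$ for inactive $b$.
Put $\cK=K^b(\bar\cT)$.
By taking tilting complexes, we regard bounded complexes of $\GL_n$-modules as objects of $\cK$; this respects tensor products and exact triangles.
Define
\begin{displaymath}
  w(X)=\sup\{i\mid\Hom_\cK(X,T[i])\neq0\text{ for some }T\in\langle T_0\rangle\}\in\mathbf Z\cup\{-\infty\}.
\end{displaymath}
If $X$ is homogeneous of polynomial degree $x$, put $j(X)=x-w(X)$.
Then $j(X[1])=j(X)-1$, and $j$ does not decrease on passing to a direct summand.
If $X\to Y\to Z$ is an exact triangle, then $j(Y)\geq\min\{j(X),j(Z)\}$.
\begin{lemma}
  \label{lem:j}
  We have $j(X\otimes Y)\geq j(X)+j(Y)$, and $j(\Sym^\alpha)\leq d-\tau(n,d)$.
\end{lemma}
\begin{proof}
  Take $T\in\langle T_0\rangle$ and put $C=Y^*\otimes T$, a bounded complex with terms in $\langle T_0\rangle$, indexed cohomologically.
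  For $T'\in\cT$ and $i>w(Y)$,
  \begin{displaymath}
    \Hom_\cK(T',C[i])=\Hom_\cK(Y,T'^*\otimes T[i])=0.
  \end{displaymath}
  Suppose that $C^i$ is the last non-zero term and that $i>w(Y)$.
  Taking $T'=C^i$ shows that $C^{i-1}\to C^i$ is a split epimorphism in $\bar\cT$, so $C^i$ can be cancelled.
  Repeating this, we may assume that $C$ lies in degrees at most $w(Y)$ and still has its terms in $\langle T_0\rangle$.
  Then $\Hom_\cK(X\otimes Y,T[i])=\Hom_\cK(X,C[i])$ vanishes for $i>w(X)+w(Y)$.
  This proves the first inequality.

  For the second, consider the projection $C_\alpha\to T_0[\tau(n,d)]$.
  If it were zero in $\cK$, the identity of $T_0$ would be the sum of a map factoring through the differential of $C_\alpha$ and a map factoring through $\cI$.
  Both lie in the radical of the local ring $\End(T_0)$, which is a contradiction.
\end{proof}
Write $j(x)=j(\Sym^x)$ for $x\geq0$, and set $j(x)=\infty$ for $x<0$.
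Then $j(0)\geq0$, and $j(x)\geq1$ for $x\geq1$ because $\Omega_x$ has length at most $x-1$.
If adding $x$ and $z$ in base $p$ involves no carries, then $p\nmid\binom{x+z}{z}$, so $\Sym^{x+z}$ is a summand of $\Sym^x\otimes\Sym^z$.
Hence, for every power $q$ of $p$,
\begin{equation}
  \label{eq:digits}
  j(x+z)\geq j(x)+\sigma(z)\quad\text{if $q\mid x$ and $0\leq z<q$}.
\end{equation}

\subsection{Filtering by the last factor}
The summands $\wedge^\beta$ of $\Omega_x$ whose last part is at most $i$ form a subcomplex.
For an interval $I\subset[1,x]$, let $\Omega_x^I$ be the subquotient consisting of the $\wedge^\beta$ with last part in $I$.
If $[1,x]$ is partitioned into intervals $I$, then $j(x)\geq\min_Ij(\Omega_x^I)$.
Since $\Omega_x^{\{i\}}=\Omega_{x-i}\otimes\wedge^i[i-1]$, we have
\begin{equation}
  \label{eq:single}
  j(\Omega_x^{\{i\}})\geq j(x-i)+1,\qquad j(\Omega_x^{\{i\}})=\infty\ \text{ if $i$ is inactive}.
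\end{equation}

Let $B$ be the exterior or the symmetric bialgebra, with comultiplication maps $\delta_{a,b}:B^{a+b}\to B^a\otimes B^b$.
Expanding the comultiplication of a product gives an identity of endomorphisms of $B^a\otimes B^b$:
\begin{equation}
  \label{eq:exchange}
  \delta_{a,b}\circ\mult=1+\sum_{s=1}^{\min(a,b)}\phi_s.
\end{equation}
Here $\phi_s$ exchanges $s$ factors between $B^a$ and $B^b$, and so factors through $\delta_{s,a-s}\otimes1$.
The following lemma shows how an active integer improves on \eqref{eq:single}.
\begin{lemma}
  \label{lem:window}
  Let $q$ be a power of $p$, and let $u\leq x$ be positive multiples of $q$.
  Suppose that $b<q$ is active and that $u+b$ is inactive.
  Then, for $I=[u-b,u]$,
  \begin{displaymath}
    j(\Omega_x^I)\geq\min\{j(x-u)+2,\ j(x-u-q)+p+1\}.
  \end{displaymath}
\end{lemma}
\begin{proof}
  We first show that $j(\Omega_u^I)\geq2$.
  The complex $\Omega_u^I$ ends in degrees $u-1$ and $u-2$ with the map
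  \begin{displaymath}
    \partial=(\pm\delta_{s,u-s})_s:\wedge^u\longrightarrow\bigoplus_{s=1}^b\wedge^s\otimes\wedge^{u-s}.
  \end{displaymath}
  As $\wedge^{u+b}=0$ in $\bar\cT$, the identity \eqref{eq:exchange} shows that $\partial\otimes1_{\wedge^b}$ is a split monomorphism in $\bar\cT$.
  By adjunction, every morphism in $\bar\cT$ from $\wedge^u$ to an object of $\langle(\wedge^b)^*\rangle$ factors through $\partial$.
  This class contains $\langle T_0\rangle$, since $b$ is active.
  Thus $w(\Omega_u^I)\leq u-2$.

  Put $a=x-u$, and consider the concatenation map
  \begin{displaymath}
    \psi:\Omega_a\otimes\Omega_u^I\longrightarrow\Omega_x^I.
  \end{displaymath}
  Its source has $j\geq j(a)+2$, so it suffices to prove that its cone has $j\geq j(a-q)+p+1$.
  The map $\psi$ respects the filtrations by the last part.
  On the piece with last part $u-t$, where $0\leq t\leq b$, it is the tensor product of $\wedge^{u-t}[u-t-1]$ with a lift of
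  \begin{displaymath}
    \mult:\Sym^a\otimes\Sym^t\longrightarrow\Sym^{a+t}.
  \end{displaymath}
  Let $N_t$ be the kernel of this surjection.
  The cone of $\psi$ is filtered with pieces $N_t\otimes\wedge^{u-t}[u-t]$, and each of these has $j\geq j(N_t)$.

  We have $N_0=0$, so let $t\geq1$.
  Since $q\mid a$ and $t<q$, we have $\binom{a+t}{t}\equiv1\pmod p$.
  So $1-\delta_{a,t}\circ\mult$ is a projection onto $N_t$.
  By \eqref{eq:exchange}, $N_t$ is a summand of
  \begin{displaymath}
    \bigoplus_{s=1}^{\min(a,t)}\Sym^s\otimes\Sym^{a-s}\otimes\Sym^t.
  \end{displaymath}
  By \eqref{eq:digits}, the $s$th term has $j\geq\sigma(s)+j(a-q)+\sigma(q-s)+1$.
  The lowest non-zero digits of $s$ and $q-s$ add up to $p$, and the lemma follows.
\end{proof}

\subsection{Induction on the digits}
Write $n=\sum c_ip^i$ in base $p$, and let $e_k=\sum_{i<k}c_ip^i$.
For a digit vector $\nn$ and $a\geq0$, put
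\begin{displaymath}
  \nn(a)=f(n_i,p^{a-i}),\quad\text{where $i$ is the largest index $\leq a$ with $n_i\neq0$},
\end{displaymath}
and put $\nn(a)=\infty$ if there is no such index.
Note that $\nn(a)=1$ if $n_a\neq0$, and that $f(c,p^s)=(p-c+1)p^{s-1}$ for $c<p$ and $s\geq1$.
\begin{definition}[Settled and open positions]
  An integer $k\geq0$ is \emph{settled} if there is a digit vector $\nn$, supported in positions less than $k$ and of value at most $e_k$, such that $j(p^a)\geq\nn(a)$ for all $a<k$.
  It is \emph{open} if there is an active $b$ with $e_k<b<p^k$.
\end{definition}
We shall prove that every unsettled position is open.
\begin{lemma}
  \label{lem:unsettled}
  If $h$ is unsettled, there is an $h'$ with $1\leq h'\leq h$ such that all of $h',\dotsc,h$ are unsettled, $c_{h'-1}=0$, and $c_i=1$ for $h'\leq i<h$.
\end{lemma}
\begin{proof}
  The position $0$ is settled, so $h\geq1$.
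  If $c_{h-1}\geq2$, then the vector with $h$ digits equal to $1$ has value at most $e_h$, and it settles $h$.
  If $c_{h-1}=1$ and $h-1$ is settled, then appending the digit $1$ settles $h$.
  So either $c_{h-1}=0$, or $c_{h-1}=1$ and $h-1$ is unsettled.
  The lemma follows by induction.
\end{proof}
\begin{lemma}
  \label{lem:recursion}
  Suppose that $k$ is not open, and that every unsettled position less than $k$ is open.
  Let $h<k$ be unsettled, put $q=p^h$ and $u=e_k-e_h$, and assume that $u>0$.
  Then for every multiple $x$ of $q$ with $0<x<p^k$,
  \begin{displaymath}
    j(x)\geq\min\Big\{\min_{1\leq i<u}j(x-i)+1,\ \ j(x-u)+2,\ \ j(x-u-q)+p+1\Big\}.
  \end{displaymath}
\end{lemma}
\begin{proof}
  If $x<u$, this follows from \eqref{eq:single}.
  Otherwise, $x=u$ or $x\geq u+q$.
  Take $h'$ as in Lemma~\ref{lem:unsettled}.
  For $h'\leq s\leq h$, put
  \begin{displaymath}
    t_s=\sum_{s\leq i<h}p^i,\qquad u_s=u+t_s=e_k-e_s,
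  \end{displaymath}
  and note that $t_s+p^s\leq q$.
  Since $s$ is open, there is an active $b_s$ with $e_s<b_s<p^s$.
  Then $e_k<u_s+b_s<p^k$, so $u_s+b_s$ is inactive.
  The intervals $I_s=[u_s-b_s,u_s]$ are disjoint, since $u_s-b_s>u_{s+1}$ for $s<h$.
  If $x\geq u+q$ they all lie in $[1,x]$, and if $x=u$ only $I_h$ meets $[1,x]$.
  Partition $[1,x]$ into these intervals and singletons.

  Lemma~\ref{lem:window} gives the required bound for $I_h$.
  The inequality \eqref{eq:single} gives it for the singletons $i<u$, and also for those with $i>e_k$, which are inactive.
  We show that each remaining piece has $j\geq J+p+1$, where $J=j(x-u-q)$.

  For $s<h$, Lemma~\ref{lem:window}, applied with $p^s$, $u_s$ and $b_s$, gives
  \begin{displaymath}
    j(\Omega_x^{I_s})\geq\min\{j(x-u-t_s)+2,\ j(x-u-t_s-p^s)+p+1\}.
  \end{displaymath}
  The digit of $q-t_s$ in position $s$ is $p-1$.
  So \eqref{eq:digits} shows that both terms are at least $J+p+1$.

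  A remaining singleton is $i=u+t$, where $0<t\leq e_h$ and $t$ is none of the $t_s$.
  By the description of the digits of $e_h$ in Lemma~\ref{lem:unsettled}, $t=t_s+t'$ for some $s$, with $0<t'<p^{s-1}$.
  Then
  \begin{displaymath}
    q-t=(q-t_s-p^s)+(p-1)p^{s-1}+(p^{s-1}-t'),
  \end{displaymath}
  where the first term is a non-negative multiple of $p^s$.
  Hence $\sigma(q-t)\geq p$, and $j(x-i)+1\geq J+p+1$ by \eqref{eq:digits}.
\end{proof}
\begin{proposition}
  \label{prop:settled}
  If $k$ is not open, then $k$ is settled.
  If moreover $e_k>0$, it is settled by a digit vector whose highest non-zero digit $n_l$ satisfies
  \begin{equation}
    \label{eq:top}
    e_k<(n_l+2)p^l,\quad\text{or else}\quad p>2,\ n_l=p-1\text{ and }e_k<2p^{l+1}.
  \end{equation}
\end{proposition}
\begin{proof}
  We use induction on $k$, so that the hypotheses on $k$ in Lemma~\ref{lem:recursion} hold.
  Throughout, $0<x<p^k$.
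  As $k$ is not open, \eqref{eq:single} gives
  \begin{equation}
    \label{eq:koszul}
    j(x)\geq\min_{1\leq i\leq e_k}j(x-i)+1.
  \end{equation}
  If $e_k=0$, then $j(x)=\infty$ and the zero vector settles $k$.
  Otherwise, write $e_k=cq+e_h$ with $q=p^h$ and $1\leq c<p$.
  For $1\leq i\leq e_k$ we have $(p-c-1)q<pq-i<pq$, so $\sigma(pq-i)\geq p-c$.
  By \eqref{eq:digits} and \eqref{eq:koszul}, $j(x)\geq j(x-pq)+p-c+1$ whenever $pq\mid x$.
  Therefore
  \begin{equation}
    \label{eq:easy}
    j(p^a)\geq f(c,p^{a-h})\quad\text{for }h\leq a<k.
  \end{equation}
  There are five cases.
  Since $j(p^a)\geq1$, nothing needs checking at a position where the chosen vector has a non-zero digit.

  \emph{Case 1: $h$ is settled.}
  Take a vector that settles $h$ and put the digit $c$ in position $h$.
  By \eqref{eq:easy}, this settles $k$.

  \emph{Case 2: $h$ is unsettled and $c\geq2$.}
  Apply Lemma~\ref{lem:recursion}, with $u=cq$, to a multiple $x$ of $pq$.
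  We have $\sigma(pq-i)\geq p-c+1$ for $1\leq i<cq$, and $\sigma(pq-cq)=p-c$.
  So by \eqref{eq:digits} each of the three terms is at least $j(x-pq)+p-c+2$.
  Hence $j(p^a)\geq f(c-1,p^{a-h})$ for $h\leq a<k$, and the base $p$ digits of $cq-1$ settle $k$.

  In the other cases $h$ is unsettled and $c=1$.
  Then $h\geq1$, and Lemma~\ref{lem:recursion} with $u=q$, together with \eqref{eq:digits}, gives
  \begin{equation}
    \label{eq:c1}
    j(x)\geq\min\{j(x-q)+2,\ j(x-2q)+p+1\}\quad\text{if }q\mid x.
  \end{equation}

  \emph{Case 3: $p$ is odd.}
  By \eqref{eq:c1} and induction on $y$, we have $j(yq)\geq2y=f(p-1,py)$ for $yq<p^k$.
  So the base $p$ digits of $q-1$ settle $k$.

  \emph{Case 4: $p=2$, and either $c_{h-1}=1$ or $h-1$ is settled.}
  Now \eqref{eq:c1} gives $j(yq)\geq\lceil3y/2\rceil=f(2,2y)$ for $yq<2^k$.
  Put the digit $2$ in position $h-1$.
  In the lower positions put all ones if $c_{h-1}=1$, and a vector settling $h-1$ otherwise.
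  The value is at most $q+e_h=e_k$, so this settles $k$.

  \emph{Case 5: $p=2$, $c_{h-1}=0$, and $h-1$ is unsettled.}
  Apply Lemma~\ref{lem:recursion} at the position $h-1$, for which again $u=q$.
  If $q\mid x$, then
  \begin{displaymath}
    j(x)\geq\min\{j(x-q)+2,\ j(x-3q/2)+3\}\geq\min\{j(x-q)+2,\ j(x-2q)+4\}.
  \end{displaymath}
  Hence $j(yq)\geq2y=f(1,2y)$ for $yq<2^k$, and the binary digits of $q-1$ settle $k$.

  The second alternative of \eqref{eq:top} holds in Case~3, and the first holds in the other cases.
  In Case~5 this uses $e_k<3q/2$.
\end{proof}

\section{Amplitude and global dimension}
\begin{theorem}
  \label{thm:main}
  Let $F$ be a field of characteristic $p>0$, and let $n$ and $d$ be positive integers.
  \begin{enumerate}
  \item Whenever $d\leq mn$, we have $A(m,n,d)\leq G_p(n,d)$.
    Equality holds for all $m\geq d-G_p(n,d)$, and in particular whenever $\LD_{m,n}$ is fully faithful.
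  \item The global dimension of $\sch_F(n,d)$ is $2G_p(n,d)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Keep the notation of Section~\ref{sec:upper}, and choose $k$ with $p^k>\max(n,d)$.
  Then $e_k=n$, and $k$ is not open.
  Let $\nn$ be the digit vector given by Proposition~\ref{prop:settled}.
  Let $y_a$ be the sum, over the parts of $\alpha$, of their digits in position $a$.
  Then $d=\sum y_ap^a$, and $\Sym^\alpha$ is a summand of $\bigotimes_a(\Sym^{p^a})^{\otimes y_a}$.
  By Lemma~\ref{lem:j},
  \begin{displaymath}
    d-\tau(n,d)\geq j(\Sym^\alpha)\geq\sum_{\{a\mid y_a\neq0\}}y_a\,\nn(a).
  \end{displaymath}
  So if $y_a\neq0$, there is a largest index $i(a)\leq a$ with $n_{i(a)}\neq0$.
  Put $d_i=\sum_{i(a)=i}y_ap^{a-i}$.
  This is an expansion of $(n,d)$, and the subadditivity of $f$ gives
  \begin{equation}
    \label{eq:upper}
    d-\tau(n,d)\geq\sum_if(n_i,d_i)\geq d-G_p(n,d).
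  \end{equation}
  Together with Proposition~\ref{prop:lower}, this proves that $\tau(n,d)=G_p(n,d)$.
  The first assertion now follows from Lemma~\ref{lem:length}, \eqref{eq:width} and Proposition~\ref{prop:faithful}.
  The second follows from \eqref{eq:MO}.
\end{proof}
The maximum that defines $G_p(n,d)$ often has a closed form.
\begin{corollary}
  Write $n=cq+e$, where $q$ is a power of $p$, $1\leq c<p$ and $0\leq e<q$.
  Write $d=ypq+z$ with $0\leq z<pq$.
  Then
  \begin{displaymath}
    \gldim\sch_F(n,d)\leq2\big(d-(p-c+1)y-\sigma(z)\big),
  \end{displaymath}
  with equality if $q\mid d$ or $e\geq(q-1)/(p-1)$.
\end{corollary}
\begin{proof}
  Let $q=p^h$.
  By \eqref{eq:easy}, the argument for the first inequality of \eqref{eq:upper} applies to the vector $(1,\dotsc,1,c)$, with $c$ in position $h$, whatever its value.
  After transfers \eqref{eq:transfer}, we may assume that $d_0,\dotsc,d_{h-1}$ are the lowest digits of $d$ and that $d_h=\lfloor d/q\rfloor$.
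  Then $\sum f(n_i,d_i)=(p-c+1)y+\sigma(z)$.
  Under either hypothesis, replacing $n_i$ by $0$ wherever $d_i=0$ produces an expansion of $(n,d)$, which gives equality.
\end{proof}
\begin{example}
  If $p$ is odd, then $\sch_F(p,d)$ has global dimension $2(p-1)d/p$ for $p\mid d$, and $2(p-2)\lfloor d/p\rfloor$ otherwise.
  If $p=2$, then
  \begin{displaymath}
    \gldim\sch_F(4,d)=
    \begin{cases}
      3d/2 & \text{if } d\equiv0\pmod4,\\
      d+2\lfloor d/8\rfloor & \text{if } d\equiv2\pmod4,\\
      d-1 & \text{if $d$ is odd}.
    \end{cases}
  \end{displaymath}
  The three values come from the digit vectors $(0,0,1)$, $(0,2)$ and $(1,1)$.
\end{example}

\section{Koszul duality for the alternating Schur algebra}
\label{sec:square}
We now take $m=n$.
For odd $p$, the bimodule $E_{n,n}$ is the odd part $\sch^-_F(n,d)$ of the alternating Schur algebra.
The summands of $E_{n,n}$ are indexed by the partitions of $d$ that fit in the $n\times n$ square.
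We represent a partition $\lambda$ with at most $n$ parts by its $n$ \emph{beads} $\lambda_i+n-i$.
It fits in the square exactly when all its beads are less than $2n$.
Its $p$-core is obtained by lowering beads by $p$ into empty non-negative positions as long as possible, and the number of such moves is its \emph{$p$-weight}.
\begin{theorem}
  \label{thm:square}
  Let $d\leq n^2$.
  \begin{enumerate}
  \item\label{item:large} If $p>n$, then $A(n,n,d)=(n-1)\min\{\lfloor d/p\rfloor,\ \max(2n-p,0)\}$.
  \item\label{item:small} If $p\leq n$ and $d\leq n^2/3$, then $A(n,n,d)=G_p(n,d)$.
  \item\label{item:exact} The functor $D_{n,n}$ is exact if and only if $p>\min(d,2n-1)$ or $(n,d,p)=(2,3,2)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \eqref{item:large}
  Let $y$ be the minimum in the statement, and let $\lambda\vdash d$ fit in the square.
  Only beads in $[p,2n-1]$ can be lowered, and each at most once, so $\lambda$ has $p$-weight at most $y$.
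  Let $r$ be the injective dimension of $T(\lambda)$, and choose $\mu$ with $\Ext^r(L(\mu),T(\lambda))\neq0$.
  By the linkage principle, $\mu$ has the same $p$-core and $p$-weight as $\lambda$.

  Write $\mu=\sum p^i\mu^i$ with each $\mu^i$ restricted.
  A simple module with restricted label embeds in a tensor power of $V$.
  So, by Steinberg's tensor product theorem, $L(\mu)$ embeds in $M=\bigotimes_i(\Sym^{p^i}V)^{\otimes|\mu^i|}$, and hence $\Ext^r(M,T(\lambda))\neq0$.
  For $i\geq1$, the module $\Sym^{p^i}V$ has a tilting resolution of length at most $G_p(n,p^i)=(n-1)p^{i-1}$.
  Therefore $r\leq(n-1)(d-|\mu^0|)/p$.
  Since $\mu^0$ and $\mu$ have the same $p$-core, $r\leq(n-1)y$.

  For the reverse inequality we may assume that $y\geq1$; note that $y<n$.
  We choose a partition $\kappa$ of $d-py$ such that
  \begin{displaymath}
    \ell(\kappa)\leq n,\qquad\kappa_1\leq p-n,\qquad\kappa_{n-y+1}\leq2n-p-y.
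  \end{displaymath}
  If $y=2n-p$, then $d-py\leq(p-n)^2$, and we take $\kappa$ inside the square of side $p-n=n-y$.
  Otherwise $d-py<p$, and we take $\kappa$ inside the hook $(p-n,1^{n-1})$.
  All beads of $\kappa$ are less than $p$, and the $y$ lowest are less than $2n-p$.
  Raising each of these $y$ beads by $p$ gives a partition of $d$ that fits in the $n\times n$ square and is linked to $\mu=\kappa+(py,0,\dotsc,0)$.
  It dominates the partition $\lambda$ of Lemma~\ref{lem:alcove} (with $c=n$), so $\lambda_1\leq n$.
  By that lemma, $\Ext^{(n-1)y}(\nabla(\mu),T(\lambda))\neq0$.

  \eqref{item:small}
  The expansion in \eqref{eq:upper} attains $G_p(n,d)$, and its highest non-zero digit $c=n_l$ satisfies \eqref{eq:top} with $e_k=n$.
  In particular $n<3cp^l$.
  After transfers \eqref{eq:transfer}, we may assume that $d_i<p^l\leq n$ for $i<l$.
  Form $X=\bigotimes L(\nu^i)^{(i)}$ as in Proposition~\ref{prop:lower}.
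  Equality must hold in \eqref{eq:lower}, with $\gamma(L(\nu^i))=g(n_i,d_i)$ for every $i$.
  By Lemma~\ref{lem:digit}, every $\nu^i$ is restricted.
  So $X=L(\nu)$ with $\nu=\sum p^i\nu^i$, and $\gamma(L(\nu))=\tau(n,d)$.
  By \eqref{eq:mult} and Lemma~\ref{lem:length}, it remains to check that $\ell(\nu)\leq n$.

  For $i<l$ we have $\ell(\nu^i)\leq d_i\leq n$.
  For $\nu^l$ we use Lemma~\ref{lem:digit} and the bound $d_l\leq n^2/(3p^l)$.
  If $c<p$ and $c\in\{1,p-1\}$, then $d_l/c<n$ and $(c-1)(p-c)/c<1$, so $\ell(\nu^l)\leq n$.
  If $2\leq c\leq p-2$, then $p\leq n<(c+2)p^l$ forces $l\geq1$, so $cp\leq n$ and
  \begin{displaymath}
    \ell(\nu^l)\leq\frac{(c+2)n}{3c}+\frac{(c-1)n}{c^2}\leq\frac{2n}3+\frac n4<n.
  \end{displaymath}
  If $c=p=2$, then $d_l<4n/3$ by \eqref{eq:top}, so $\ell(\nu^l)\leq\lceil3d_l/4\rceil\leq n$.

  \eqref{item:exact}
  For $p>n$ this follows from \eqref{item:large}.
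  If $d<p$ or $(n,d,p)=(2,3,2)$, then $G_p(n,d)=0$, so the functor is exact.
  It remains to rule out exactness when $p\leq n$, $p\leq d$ and $(n,d,p)\neq(2,3,2)$.

  Suppose that $D_{n,n}$ is exact.
  Write $d=yn+z$ with $0\leq z<n$, and put $\omega=((y+1)^z,y^{n-z})$.
  The simple module $T(\omega)=\det^y\otimes\wedge^zV$ is a summand of $\wedge^d(V\otimes F^n)$.
  So it is projective and injective, and is alone in its block.
  Having excluded $(2,3,2)$, we have $\omega_i-\omega_{i+1}\not\equiv-1\pmod p$ for some $i<n$.
  For such a weight, Donkin's theorem \cite{DonkinBlocks} says that the block consists of all partitions of $d$ with at most $n$ parts and the same $p$-core.
  If $\omega$ had core $\kappa$ and $p$-weight $s>0$, then $\kappa+(ps,0,\dotsc,0)$ would be a second such partition.
  Hence $\omega$ is a $p$-core, and in particular $y\geq1$.

  The beads of $\omega$ fill $[y,y+n]$ apart from the gap $y+n-z$.
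  The position $y-1$ is empty, so $y-1+p$ is the gap.
  If $y\geq2$, then $y-2+p$ would also be the gap.
  So $y=1$, the gap is $p$, and $d=2n+1-p$.
  Also $2p$ is not a bead, so $n\leq2p-2$.
  If $n>p$, the digit vector $(1,1)$ shows that $G_p(n,d)\geq p-1$.
  If $n=p$, then $p\geq3$, $d=p+1$, and the digit vector $(p-1)$ shows that $G_p(n,d)\geq p-2$.
  In both cases $G_p(n,d)>0$ and $d-G_p(n,d)\leq n$.
  Theorem~\ref{thm:main} gives $A(n,n,d)>0$, which is a contradiction.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}
\subsection{The remaining range for equal ranks}
Theorem~\ref{thm:main} gives the amplitude of fully faithful Koszul duality, and the global dimension, without exception.
Our result for $D_{n,n}$ is incomplete when $p\leq n$ and $n^2/3<d\leq n^2$.
There we know when $A(n,n,d)$ is zero, that it is at most $G_p(n,d)$, and that equality holds if $d-G_p(n,d)\leq n$.
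The classes $\langle T_0\rangle$ of Section~\ref{sec:upper} are stable under tensoring with the determinant, so they do not record whether a partition fits in the square.
A finer invariant seems to be needed for this range.

\subsection{Towards $q$-Schur algebras}
The upper bound rests on the duals in the category of tilting modules, the cobar resolution, and the identity \eqref{eq:exchange}.
All three have quantum analogues.
It is natural to expect a similar formula for $q$-Schur algebras, with the lowest digits taken modulo the order of $q$, but we have not carried this out.

\end{document}
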